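\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A priori bounds for rough kernels]{A priori bounds and existence of solutions for nonlocal problems with gradient terms and rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a priori bounds and existence of positive solutions for superlinear nonlocal Dirichlet problems with gradient terms in Lipschitz domains. The whole Sobolev-subcritical range is reached for kernels which are weakly constant at the origin and, in dimensions two and three, for kernels with any anisotropic limit. For merely measurable kernels we find the exact range: the bounds hold for all of them if and only if $p\le N/(N-2s)$. The main tool is a Liouville theorem in Lipschitz epigraphs which uses no reflections.
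\end{abstract}

\maketitle

\section{Introduction}

Generators of symmetric jump processes are the standard model for diffusion with long-range interactions, and their linear theory is available under very weak assumptions (see \cite{FR}). We deal with the operators
$$
L_Ku(x)=\int_{\R^N}\frac{2u(x)-u(x+y)-u(x-y)}{|y|^{N+2s}}K(y)\,dy,
$$
where $N\ge2$ and $K$ is a measurable function with
\begin{equation}\label{ell}
0<\lambda\le K\le\Lambda\quad\text{in }\R^N.
\end{equation}
Superlinear problems for $L_K$ are much less understood when they have no variational structure. The model case, in a bounded domain $\Om$, is
\begin{equation}\label{P}
\begin{cases}
L_Ku=u^p+h(x,u,\nabla u)&\text{in }\Om,\\
u=0&\text{in }\R^N\setminus\Om .
\end{cases}
\end{equation}
Because of the gradient, we always assume $\frac12<s<1$. A solution is a function in $C(\R^N)\cap C^1(\Om)$ which satisfies \eqref{P} in the viscosity sense of \cite{CS}. Put
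$$
p_*=\frac N{N-2s},\qquad p^*=\frac{N+2s}{N-2s},\qquad q=\frac{2sp}{p+2s-1}\in(1,2s).
$$

Barrios, Del Pezzo, Garc\'{\i}a-Meli\'an and Quaas \cite[Theorem 2]{BDGQ} adapted the scaling method of \cite{GS} to \eqref{P}. They found a positive solution when $\Om$ is $C^2$, $K(y)\to1$ as $y\to0$, $1<p<p_*$ and $0\le h\le C(|z|^r+|\xi|^t)$ with $1<r<p$, $1<t<q$. They reached $p<p^*$ only without gradient terms, where the problem is variational. Later, Chen, Li, Wu and Xin \cite{CLWX} proved universal interior estimates for all $p<p^*$ when $K$ is constant, allowing a term $b(x)|\nabla u|^t$. Together with the boundary analysis of \cite{BDGQ}, this essentially settles the case of the fractional Laplacian in a smooth domain.

For other kernels the obstacle is the lack of Liouville theorems. In $\R^N$, the results for supersolutions stop at $p_*$ (see \cite{FQ,BDG,KL}). The recent method of \cite{OA,MW} goes further, but its extension in \cite{HLZ} needs a radially decreasing fundamental solution. In a half-space, moving planes apply to the fractional Laplacian \cite{FW,QX}, while for anisotropic homogeneous kernels the result of \cite{BDG} stops at $\frac{N+s}{N-s}<p_*$.

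We consider functions $h\in C(\Om\times[0,\infty)\times\R^N)$, of either sign, such that
\begin{gather}
|h(x,z,\xi)|\le\e_0\,(z^p+|\xi|^q)+C_0,\label{h1}\\
h(x,z,\xi)=o(z+|\xi|)\quad\text{as }(z,\xi)\to(0,0),\text{ uniformly in }x.\label{h2}
\end{gather}
Here $\e_0$ will be small and $C_0$ is arbitrary, so all the terms $h$ of \cite[Theorem 2]{BDGQ} are included. We write $K_\mu(y)=K(\mu y)$. Convergence of kernels always means weak-$*$ convergence in $L^\infty(\R^N)$.

\begin{theorem}\label{main}
Let $\Om$ be a bounded Lipschitz domain, let $K$ satisfy \eqref{ell} and let $1<p<p^*$. Assume one of the following:
\begin{itemize}
\item[(a)] $p<p_*+\delta$, for a certain $\delta=\delta(N,s,\lambda,\Lambda)>0$;
\item[(b)] $K_\mu$ converges to a constant as $\mu\to0$;
\item[(c)] $K_\mu$ converges as $\mu\to0$, and $p(N-1-2s)<N-1$.
\end{itemize}
Then there is $\e_0>0$ with the following property. If $h$ satisfies \eqref{h1}, the positive solutions of \eqref{P} form a bounded set in $L^\infty(\Om)$. If $h$ also satisfies \eqref{h2}, then \eqref{P} has a positive solution.

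For existence, it suffices that the convergence in {\rm(b)} hold along one sequence $\mu_k\to0$.
\end{theorem}

Case (a) requires nothing of $K$ beyond \eqref{ell}. Case (b) contains the kernels of \cite{BDGQ}, and its range is optimal, since for $K=1$, $h=0$ and $p\ge p^*$ there are no positive solutions in a ball \cite{RS}. In case (c) the limit may be any function of $y/|y|$, and the inequality follows from $p<p^*$ if $N\le3$.

One might expect the a priori bounds to hold for every kernel and every $p<p^*$. This is false, even for $h=0$.

\begin{theorem}\label{counter}
Let $p_*<p<p^*$. There is a radial kernel $K$, satisfying \eqref{ell} with $\lambda=1$ and some $\Lambda$, with the following property. In every bounded Lipschitz domain with $0\in\Om=-\Om$, problem \eqref{P} with $h=0$ has positive solutions $u_j$ such that $u_j(0)\to\infty$.
\end{theorem}

Thus a subcritical exponent yields a priori bounds for all elliptic kernels exactly when $p\le p_*$. A related phenomenon was found on the lattice $\mathbb Z^d$ by Garay and Novoa \cite{GN}: there the Liouville theorem persists slightly above the Serrin exponent and fails near the Sobolev exponent. We leave two questions open: whether the inequality in (c) is needed when $N\ge4$, and whether existence alone holds for all kernels and all $p<p^*$.

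The main step towards Theorem \ref{main} is that Liouville theorems in $\R^N$ imply Liouville theorems in all Lipschitz epigraphs (Theorem \ref{epi}). Its proof starts from the translation identity used by Esteban and Lions \cite{EL} for local equations and finite energy. We replace the boundary term of that identity by the derivative of the Green function under translations of the domain. This derivative turns out to control $\int u^{p+1}/\dist(x,\partial D)$, which allows us to localize. Case (c) also needs a new anisotropic Liouville theorem in $\R^N$, for which we adapt the slicing argument of Souplet \cite{So}.

Section 2 contains the linear estimates and a barrier, and Section 3 the Liouville theorems. The a priori bounds are proved in Section 4. In Section 5 we complete the proof of Theorem \ref{main} and prove Theorem \ref{counter}.

\section{Interior regularity and a barrier}

Only the even part of $K$ enters $L_K$. Let $\cK$ be the set of even kernels satisfying \eqref{ell}. It is compact and metrizable in the weak-$*$ topology, and we fix a metric on it. We write $L=L_K$ and call $w$ harmonic if $Lw=0$. All constants in this section are uniform over $\cK$.

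Put $\al=\frac{2s}{p-1}$. The change $v(y)=\mu^\al u(x_0+\mu y)$ turns $L_Ku=u^p$ into $L_{K_\mu}v=v^p$. Note that $\al p=\al+2s=(\al+1)q$, and that $p<p^*$ means $\al(p+1)>N$.

All solutions below are continuous where the equation holds and have finite tails
$$
T(w;x,r)=r^{2s}\int_{\R^N}\frac{|w(z)|}{(r+|z-x|)^{N+2s}}\,dz .
$$
For continuous right-hand sides, viscosity and distributional solutions coincide \cite[Chapter 3]{FR}. If $K_k\to K$ in $\cK$ and $\zeta\in C_c^\infty(\R^N)$, then
\begin{equation}\label{stab}
L_{K_k}\zeta\to L_K\zeta\ \text{ pointwise},\qquad |L_{K_k}\zeta|\le C(1+|x|)^{-N-2s}.
\end{equation}
This is how we pass to the limit in equations.

We recall three standard estimates (see \cite{Kr}, \cite{RS2} and \cite[Chapters 2 and 3]{FR}). All balls in them are centered at $x$. If $Lw=g$ in $B_{2r}$, then for some $\beta\in(0,1)$
\begin{equation}\label{reg}
\sup_{B_r}\big(|w|+r|\nabla w|\big)+r^{1+\beta}[\nabla w]_{C^\beta(B_r)}\le C\Big(r^{2s}\sup_{B_{2r}}|g|+T(w;x,r)\Big).
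\end{equation}
If $w\ge0$ in $\R^N$ and $Lw\ge-M$ in $B_{2r}$, with $M\ge0$, then
\begin{equation}\label{super}
T(w;x,r)\le C\Big(\inf_{B_r}w+Mr^{2s}\Big).
\end{equation}
If $Lw\le0$ in $B_{2r}$ in the viscosity sense, then
\begin{equation}\label{sub}
w(x)\le C\,T(w;x,r).
\end{equation}
In particular, if $w\ge0$ in $\R^N$ is harmonic in $B_{2r}$, then
\begin{equation}\label{har}
w(x)\asymp T(w;x,r),\qquad r|\nabla w(x)|\le Cw(x).
\end{equation}

We also use the potential theory of the L\'evy process generated by $-L$ (see \cite{BG,CK,IW}). Its transition density is comparable to $\min\{t^{-N/2s},t|x|^{-N-2s}\}$, so $L$ has an even fundamental solution $G\asymp|x|^{2s-N}$. The Green function $G_D$ of an open set $D$ is symmetric, vanishes off $D\times D$, increases with $D$ and satisfies $0\le G_D(x,y)\le G(x-y)$. For $y\in D$, the difference $G(\cdot-y)-G_D(\cdot,y)$ is harmonic in all of $D$.

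Write $G_Dg=\int G_D(\cdot,y)g(y)\,dy$. If $g$ is locally bounded and $G_D|g|$ is bounded, then $LG_Dg=g$ in $D$. If $w\ge0$ in $\R^N$ and $Lw=g\ge0$ in $D$, then $w\ge G_Dg$. Finally, let $\omega_{x,r}$ be the exit distribution from $B_r(x)$ of the process started at $x$. If $Lw=g$ near $\overline{B_r(x)}$, the formulas of Dynkin and Ikeda--Watanabe give
\begin{gather}
\Big|w(x)-\int w\,d\omega_{x,r}\Big|\le Cr^{2s}\sup_{B_r(x)}|g|,\label{mean}\\
d\omega_{x,r}(z)\asymp r^{2s}|z-x|^{-N-2s}dz\quad\text{on }\{|z-x|\ge2r\}.\label{exit}
\end{gather}

Let now $d(x)=\dist(x,\R^N\setminus D)$. Bounded Lipschitz domains and Lipschitz epigraphs satisfy the scale-invariant condition
\begin{equation}\label{dens}
|B_{2d(x)}(x)\setminus D|\ge c_0\,d(x)^N\qquad\text{for all }x\in D .
\end{equation}
As usual, small powers of $d$ then act as barriers.

\begin{lemma}\label{barrier}
Assume \eqref{dens}. There are $\sigma_0\in(0,s)$ and $C$, depending only on $N,s,\lambda,\Lambda,c_0$, such that the following holds for $0<\sigma\le\sigma_0$ and $0<\rho\le\infty$. Let $w$ be bounded and vanish outside $D$, and let $Lw=g$ in $D$, with $|g|\le Md^{\sigma-2s}$ where $d<\rho$. Then
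$$
|w|\le C\big(M+\rho^{-\sigma}\|w\|_\infty\big)d^\sigma\quad\text{in }D,
$$
and $d|\nabla w|$ satisfies the same bound where $d<\rho/2$.
\end{lemma}

\begin{proof}
Let $x\in D$ and $\omega=\omega_{x,d(x)/2}$. By \eqref{exit} and \eqref{dens}, $\omega(D)\le1-2\kappa$ for a fixed $\kappa>0$. By \eqref{exit} again,
$$
\int\Big[\Big(1+\frac{|z-x|}{d(x)}\Big)^\sigma-1\Big]d\omega(z)\le\kappa
$$
if $\sigma_0$ is small. Since $d(z)\le d(x)+|z-x|$, for every $\e>0$ we get
$$
\int_D(d^\sigma+\e)\,d\omega\le(1-\kappa)(d(x)^\sigma+\e).
$$
Let $S=\sup_D|w|/(d^\sigma+\e)<\infty$. If $d(x)<\rho/2$, then \eqref{mean} gives
$$
|w(x)|\le\big(CM+(1-\kappa)S\big)(d(x)^\sigma+\e).
$$
Otherwise $|w(x)|\le(2/\rho)^\sigma\|w\|_\infty d(x)^\sigma$. Hence $S\le\max\{CM/\kappa,(2/\rho)^\sigma\|w\|_\infty\}$, and we let $\e\to0$. The gradient bound follows from \eqref{reg} with $r=d(x)/4$, because $T(d^\sigma;x,r)\le Cd(x)^\sigma$.
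\end{proof}

Taking $M=0$ and $\rho=\infty$, we see that a bounded function which is harmonic in $D$ and vanishes outside $D$ is zero. From now on we fix $\sigma\in(0,\sigma_0]$ with $\sigma<2s-q$. The next lemma reduces all our estimates to an $L^\infty$ bound.

\begin{lemma}\label{grad}
Assume \eqref{dens}. Let $u\in C^1(D)$ vanish outside $D$ and satisfy $|u|\le1$ and $Lu=g$ in $D$, where $|g|\le A(1+|\nabla u|^q)$. Then
$$
|u|+\min\{d,1\}|\nabla u|\le C\min\{d,1\}^\sigma\quad\text{in }D,
$$
where $C$ is independent of $u$ and depends on $D$ only through $c_0$.
\end{lemma}

\begin{proof}
Fix $x_0\in D$ and $r=\frac12\min\{d(x_0),1\}$. Let $S$ be the maximum of $(r-|x-x_0|)|\nabla u(x)|$ over $\overline{B_r(x_0)}$. Suppose $S>0$, let it be attained at $x_1$, and put $m=|\nabla u(x_1)|\ge S$. Then $|\nabla u|\le2m$ in $B_{S/2m}(x_1)$. If $S\ge4a$, estimate \eqref{reg} with radius $a/m$ gives
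$$
a\le C_1\big(1+A(a/m)^{2s}(1+(2m)^q)\big).
$$
Take $a=2C_1$. Since $q<2s$, this inequality bounds $m$. So $S\le C$ in any case, and $\min\{d,1\}|\nabla u|\le C$. Therefore $|g|\le Cd^{-q}\le Cd^{\sigma-2s}$ where $d<1$, and Lemma \ref{barrier} applies with $\rho=1$.
\end{proof}

We end with a universal bound for the tails.

\begin{lemma}\label{tail}
Let $v\ge0$ in $\R^N$ satisfy $Lv=g\ge v^p-R^{-\al p}$ in $B_{2R}(x)$. Then
$$
T(v;x,R)\le CR^{-\al},\qquad\int_{B_R(x)}g\le CR^{N-\al p}.
$$
\end{lemma}

\begin{proof}
By scaling, take $x=0$ and $R=1$. Let $m=\inf_{B_1}v$, and let $0\le\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_1$. By \eqref{stab} and \eqref{super},
$$
|B_1|m^p\le\int(g+1)\zeta=\int vL\zeta+\int\zeta\le C\big(T(v;0,1)+1\big)\le C(m+1).
$$
Since $p>1$, we get $m\le C$, and both estimates follow.
\end{proof}

\section{Liouville theorems}

We call a nonempty set $\cF\subset\cK$ \emph{admissible} for $p$ if it is closed, it is invariant under all the maps $K\mapsto K_\mu$, and for every $K\in\cF$ the only bounded nonnegative solution of $L_Ku=u^p$ in $\R^N$ is zero.

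\begin{theorem}\label{entire}
Let $1<p<p^*$. The following sets are admissible for $p$:
\begin{itemize}
\item[(a)] $\cK$ itself, if $p<p_*+\delta$, for some $\delta=\delta(N,s,\lambda,\Lambda)>0$;
\item[(b)] the constant kernels;
\item[(c)] the kernels which are homogeneous of degree zero, if $p(N-1-2s)<N-1$.
\end{itemize}
\end{theorem}

\begin{proof}
The three sets are closed and invariant. Part (b) is the Liouville theorem for the fractional Laplacian \cite{CLL}, which applies because bounded solutions are $C^2$ by the Schauder estimates.

For the other parts, let $u\ge0$ be a bounded solution and $f=u^p$. The function $w=u-G*f$ is harmonic and $0\le w\le u$. By \eqref{har} and Lemma \ref{tail}, $w\le CR^{-\al}$ for every $R$. Thus $u=G*f$.

\smallskip
(a) The case $p\le p_*$ is known. Indeed, then $\al p\ge N$, so $f\in L^1$ by Lemma \ref{tail}. But if $u\not\equiv0$, then $u\ge c(1+|x|)^{2s-N}$, whose $p$-th power is not integrable.

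If no $\delta$ existed, there would be $p_k\downarrow p_*$, $K_k\in\cK$ and corresponding nontrivial bounded solutions $u_k\ge0$. After scaling and translating, $\sup u_k=1$ and $u_k(0)\ge\frac12$. By \eqref{reg} and \eqref{stab}, a subsequence converges to a nontrivial solution with exponent $p_*$ and a kernel in $\cK$. This is impossible.

\smallskip
(c) Let $Q_r=(-r,r)^N$ and $F=1+\int_{Q_4}u^{p+1}$. By our assumption we can fix $\theta\in(0,1/p)$ such that
$$
\nu:=\theta(N-1)-(N-1-2s)\in(0,1).
$$
We claim that, with $C$ independent of $u$,
\begin{equation}\label{feed}
\int_{Q_1}u^{p+1}\le CF^{\theta p}.
\end{equation}
Lemma \ref{tail} and a dyadic sum give
\begin{equation}\label{mass}
\int_{Q_4}f+\int_{\R^N\setminus Q_4}f(y)|y|^{2s-N}dy\le C .
\end{equation}
Now $G$ is even and homogeneous of degree $2s-N$. By \eqref{har}, $|\nabla G|\le C|x|^{2s-N-1}$, which is locally integrable. Let $1<r<2$. We compute $\int_{Q_r}f\,x\cdot\nabla u$ both by parts and from $\nabla u=\nabla G*f$. Symmetrizing,
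\begin{align*}
-\iint_{Q_r\times Q_r}f(x)f(y)\,x\cdot\nabla G(x-y)&=\frac{N-2s}2\iint_{Q_r\times Q_r}f(x)f(y)G(x-y)\\
&\le\frac{N-2s}2\int_{Q_r}u^{p+1}.
\end{align*}
Since $\frac N{p+1}>\frac{N-2s}2$, we obtain
\begin{equation}\label{poho}
\int_{Q_r}u^{p+1}\le C\int_{\partial Q_r}fu+C\int_{Q_r}\int_{\R^N\setminus Q_r}\frac{f(x)f(y)}{|x-y|^{N+1-2s}}\,dy\,dx .
\end{equation}

We now choose $r$. For $e\in\{\pm e_1,\dots,\pm e_N\}$ let $f_{e,t}$ be the restriction of $f\chi_{Q_4}$ to the hyperplane $\{x\cdot e=t\}$, and set
$$
\psi(t)=1+\sum_e\int_{\R^{N-1}}\Big(f_{e,t}+F^{-1}f_{e,t}^{(p+1)/p}\Big).
$$
Then $\int_{-4}^4\psi\le C$. By Fubini's theorem, some $r\in(1,2)$ satisfies
\begin{equation}\label{good}
\psi(r)+\int_{-4}^4\psi(t)|t-r|^{\nu/2-1}dt\le C .
\end{equation}
Let $1/m=1-\theta/2$. Since $\theta<\frac2{p+1}$, interpolation between $L^1$ and $L^{(p+1)/p}$ gives $\|f_{e,t}\|_m\le F^{\theta p/2}\psi(t)$. We apply Young's inequality in $\R^{N-1}$ with the convolution kernel in $L^{1/\theta}$. For $j=0,1$ it yields
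\begin{equation}\label{young}
\iint\frac{f_{e,t}(x')f_{e,\tau}(y')\,dx'dy'}{(|t-\tau|+|x'-y'|)^{N+j-2s}}\le CF^{\theta p}\psi(t)\psi(\tau)|t-\tau|^{\nu-1-j}.
\end{equation}

Insert $u=G*f$ in the boundary term of \eqref{poho}. In both terms, the points $y\notin Q_4$ contribute at most $C$, by \eqref{mass} and \eqref{good}. The rest of the boundary term is at most $CF^{\theta p}$, by \eqref{good} and \eqref{young} with $j=0$, $t=r$. In the rest of the double integral there is always an $e$ with $t=x\cdot e<r\le y\cdot e=\tau$, and then
$$
|t-\tau|^{\nu-2}\le|t-r|^{\nu/2-1}|\tau-r|^{\nu/2-1}.
$$
So \eqref{good} and \eqref{young} with $j=1$ give the same bound. This proves \eqref{feed}.

Since $K$ is homogeneous, \eqref{feed} applies to $R^\al u(R\,\cdot)$. Hence
$$
E(R)=\log\Big(1+R^{\al(p+1)-N}\int_{Q_R}u^{p+1}\Big)
$$
satisfies $E(R)\le C+\theta p\,E(4R)$. As $u$ is bounded, $E(4^nR)=O(n)$ for each $R$. Iterating, we get $E(R)\le C/(1-\theta p)$ for all $R$. Since $\al(p+1)>N$, this forces $u\equiv0$.
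\end{proof}

We will use admissibility in the following form. No upper bound is assumed outside $B_{R_k}$.

\begin{lemma}\label{limit}
Let $\cF$ be admissible for $p$, $\dist(K_k,\cF)\to0$ and $R_k\to\infty$. Let $v_k\ge0$ in $\R^N$ satisfy $v_k\le A$ and $L_{K_k}v_k=v_k^p+h_k$ in $B_{R_k}$, where $\sup_{B_{R_k}}|h_k|\to0$. Then $v_k\to0$ in $C^1_{\rm loc}(\R^N)$.
\end{lemma}

\begin{proof}
For each $R$ and all large $k$, Lemma \ref{tail} gives $T(v_k;0,R)\le CR^{-\al}$. By \eqref{reg}, every subsequence has a further one along which $v_k\to v$ in $C^1_{\rm loc}$ and $K_k\to K\in\cF$. The same bound gives
$$
\limsup_{k\to\infty}\int_{|z|>R}v_k(z)|z|^{-N-2s}dz\le CR^{-\al p},
$$
so nothing is lost at infinity when we pass to the limit using \eqref{stab}. Thus $L_Kv=v^p$ in $\R^N$ and $0\le v\le A$. Therefore $v=0$.
\end{proof}

We now turn to the boundary. By a Lipschitz epigraph we mean a set $D=\{x'+te:\ x'\perp e,\ t>\gamma(x')\}$, where $|e|=1$ and $\gamma$ is globally Lipschitz.

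\begin{theorem}\label{epi}
Let $\cF$ be admissible for $p\in(1,p^*)$, let $K\in\cF$ and let $D$ be a Lipschitz epigraph. If $u\ge0$ is bounded, vanishes outside $D$ and solves $L_Ku=u^p$ in $D$, then $u\equiv0$.
\end{theorem}

The proof rests on a property of the Green function. By \eqref{reg} in each variable, $G_D$ is $C^1$ in $D\times D$ off the diagonal, and \eqref{har} gives
\begin{equation}\label{dG}
|\nabla_xG_D(x,y)|\le C\Big(\frac1{d(x)}+\frac1{|x-y|}\Big)G_D(x,y).
\end{equation}

\begin{lemma}\label{green}
Let $D$ be a Lipschitz epigraph and $K\in\cK$. The function $P=e\cdot(\nabla_x+\nabla_y)G_D$ is nonnegative. Moreover, for each $\e\in(0,1)$ there is $c_\e>0$ such that
$$
P(x,y)\ge c_\e\frac{G_D(x,y)}{d(x)}\qquad\text{if }x,y\in D,\ |x-y|\ge\e d(x).
$$
\end{lemma}

\begin{proof}
For $t>0$ let $D_t=D-te\supset D$ and
$$
H_t(x,y)=G_D(x+te,y+te)-G_D(x,y)=G_{D_t}(x,y)-G_D(x,y)\ge0 .
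$$
Then $P=\lim_{t\to0}H_t/t\ge0$. The singularities cancel in $H_t$. So when one variable is fixed in $D$, $H_t$ is harmonic in all of $D$, and nonnegative in $\R^N$, as a function of the other.

Let $r=\min\{d(x),d(y)\}$. It suffices to prove $P\ge c_\e G_D/r$ when $|x-y|\ge\e r$. This statement is symmetric, so we assume $r=d(y)$. Fix $A$, depending only on the Lipschitz constant, such that $B_{4r}(y)\subset D_{Ar}$.

We first bound $H_{Ar}$ from below. Let $w=G_{D_{Ar}}(x,\cdot)$ and $Z=B_{2r}(y)\setminus D$. The function $w$ is harmonic in $B_{\e r}(y)$. It is also harmonic in $B_r(z)$ for each $z\in Z$, because $|x-z|\ge d(x)\ge r$. By \eqref{har},
$$
w(z)\ge cT(w;z,r/2)\ge c_\e T(w;y,\e r/2)\ge c_\e w(y)\ge c_\e G_D(x,y).
$$
On $Z$ we have $H_{Ar}(x,\cdot)=w$, and $\omega_{y,r/2}(Z)\ge c$ by \eqref{exit} and \eqref{dens}. Thus \eqref{mean} gives
\begin{equation}\label{finite}
H_{Ar}(x,y)\ge c_\e G_D(x,y).
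\end{equation}

Next, $d$ is nondecreasing in the direction $e$. Applying \eqref{har} once in each variable, we get
$$
H_t(x+\tau e,y+\tau e)\le CH_t(x,y)\qquad\text{for }0\le\tau\le Ar,\ t>0.
$$
With $t=Ar/n$ it follows that
$$
H_{Ar}(x,y)=\sum_{j=0}^{n-1}H_t(x+jte,y+jte)\le CAr\,\frac{H_t(x,y)}t .
$$
We let $n\to\infty$ and use \eqref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{epi}]
We may assume $0\in\partial D$. Let $f=u^p$. Lemma \ref{barrier} gives $u\le Cd^\sigma$, so $u\in C(\R^N)$. Since $0\le G_Df\le u$, the same lemma applied to $u-G_Df$ gives $u=G_Df$.

\smallskip
\emph{Step 1: $u\le Cd^{-\al}$.} We argue in the spirit of \cite{PQS}. If the estimate fails, the finite numbers $S_k=\sup_D\min\{d,k\}^\al u$ tend to infinity. Choose $x_k$ with $r_k^\al u(x_k)\ge S_k/2$, where $r_k=\min\{d(x_k),k\}$. Then $u\le2^{1+\al}u(x_k)$ in $B_{r_k/2}(x_k)$. With $\mu_k=u(x_k)^{-1/\al}$ we have $r_k/\mu_k\to\infty$ and $K_{\mu_k}\in\cF$. The functions $\mu_k^\al u(x_k+\mu_k\cdot)$ equal $1$ at the origin, which contradicts Lemma \ref{limit}.

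\smallskip
\emph{Step 2: the translation identity.} For $R\ge1$ set
$$
\phi(x)=(1+|x|/R)^{-N-1},\qquad \ell(x,y)=\min\{1,|x-y|/R\},
$$
and let $d\pi=f(x)f(y)G_D(x,y)\,dx\,dy$. Define
$$
I=\int_D\frac\phi d\,u^{p+1}=\iint\frac{\phi(x)}{d(x)}\,d\pi,\qquad
J=\frac1R\int_D\phi\,u^{p+1},\qquad
Q=\iint\frac{\phi(x)}{d(x)}\,\ell\,d\pi .
$$
Since $d$ is comparable to the height above the graph,
\begin{equation}\label{weight}
\int_D\phi\,d^{a-1}\le C_aR^{N-1+a}\qquad\text{for }0<a\le1 .
\end{equation}
In particular $I$, $J$ and $Q$ are finite. We claim that
\begin{equation}\label{key}
I\le C(J+Q),\quad\text{with $C$ independent of $R$.}
\end{equation}

Let $m=\min\{\phi(x),\phi(y)\}$. As $|\nabla\phi|\le C\phi/R$, we have $0\le\phi(x)-m\le C\phi(x)\ell$. Integrating by parts, differentiating $u=G_Df$ and using the symmetry of $G_D$, we find
\begin{align*}
-\frac1{p+1}\int_Du^{p+1}\partial_e\phi&=\iint\phi(x)f(x)f(y)\,e\cdot\nabla_xG_D\\
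&=\frac12\iint mf(x)f(y)P+\iint(\phi(x)-m)f(x)f(y)\,e\cdot\nabla_xG_D .
\end{align*}
All these integrals converge absolutely by \eqref{dG}, because $f$ is bounded and $2s>1$. The left-hand side is at most $CJ$. By \eqref{dG}, the last integral is at most $C(Q+J)$ in absolute value. We now apply Lemma \ref{green}, and then replace $m$ by $\phi(x)$ at a cost $CQ$. This gives
$$
\iint_{|x-y|\ge\e d(x)}\frac{\phi(x)}{d(x)}\,d\pi\le C_\e(J+Q).
$$

Let $\e<\frac12$. In the remaining region $d(y)\asymp d(x)$, and also $\phi(y)\asymp\phi(x)$ because $d(x)\le|x|$. Using $2f(x)f(y)\le f(x)^2+f(y)^2$ and $G_D\le C|x-y|^{2s-N}$, we get
$$
\iint_{|x-y|<\e d(x)}\frac{\phi(x)}{d(x)}\,d\pi\le C\e^{2s}\int_D\phi\,d^{2s-1}u^{2p}\le C\e^{2s}I,
$$
since $d^{2s}u^{p-1}\le C$ by Step 1. A small $\e$ now gives \eqref{key}.

\smallskip
\emph{Step 3: distant interactions.} For $\rho>0$ we claim that
\begin{equation}\label{far}
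u_\rho(x):=\int_{|y-x|\ge\rho}G_D(x,y)f(y)\,dy\le C\rho^{-\al}.
\end{equation}
Fix $x$ and let $w=G_D(f\chi_{\R^N\setminus B_\rho(x)})$. Then $0\le w\le u$, so $w$ is continuous in $\R^N$. It is harmonic in $D\cap B_\rho(x)$ and attains its global minimum at every point outside $D$. Hence $Lw\le0$ in $B_\rho(x)$ in the viscosity sense. Choose a fixed $A$ such that $B_{2\rho}(x+A\rho e)\subset D$. By \eqref{sub} and Lemma \ref{tail},
$$
u_\rho(x)=w(x)\le CT(u;x,\rho/2)\le CT(u;x+A\rho e,\rho)\le C\rho^{-\al}.
$$

\smallskip
\emph{Step 4: conclusion.} Let $\eta\in(0,1)$. Splitting $J$ at $d=\eta R$ and using Step 1, we obtain
$$
J\le\eta I+C_\eta R^{N-1-\al(p+1)}.
$$
Splitting $Q$ at $|x-y|=\eta R$ and using Young's inequality, we obtain
$$
Q\le\eta I+\int_D\frac\phi d\,u^pu_{\eta R}\le2\eta I+C_\eta\int_D\frac\phi d\,u_{\eta R}^{p+1}.
$$
Fix $\vartheta\in(0,1)$ with $(\sigma+\al)\vartheta\le1$. From $u_{\eta R}\le u\le Cd^\sigma$ and \eqref{far},
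$$
u_{\eta R}^{p+1}\le C_\eta\,d^{\sigma\vartheta}R^{-\al(p+1-\vartheta)}.
$$
By \eqref{weight}, the last integral is therefore at most $C_\eta R^{N-\al(p+1)}$. For small $\eta$, inequality \eqref{key} gives $I\le CR^{N-\al(p+1)}$, which tends to zero as $R\to\infty$. But $I$ is nondecreasing in $R$. Hence $u\equiv0$.
\end{proof}

\section{A priori bounds}

In this section $\Om$ is a bounded Lipschitz domain and $\cF$ is admissible for $p\in(1,p^*)$. We first show that each small scale at which $K$ is close to $\cF$ excludes one value of the maximum of a solution.

\begin{lemma}\label{level}
There is $\e_1>0$ with the following property. Let $K\in\cK$, $0<\mu\le\e_1$ and $\dist(K_\mu,\cF)\le\e_1$. Then no nonnegative $u\in C(\R^N)\cap C^1(\Om)$ vanishing outside $\Om$ satisfies both $\|u\|_\infty=\mu^{-\al}$ and
$$
L_Ku=u^p+g\ \text{ in }\Om,\qquad |g|\le\e_1\big(\mu^{-\al p}+|\nabla u|^q\big).
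$$
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_k$, with scales $\mu_k$, for $\e_1=1/k$. Let $x_k$ be a maximum point of $u_k$, and put
$$
v_k(y)=\mu_k^\al u_k(x_k+\mu_ky),\qquad D_k=(\Om-x_k)/\mu_k .
$$
Then $0\le v_k\le v_k(0)=1$. Since $(\al+1)q=\al p$,
$$
L_{K_k}v_k=v_k^p+h_k\ \text{ in }D_k,\qquad|h_k|\le\tfrac1k(1+|\nabla v_k|^q),
$$
where the rescaled kernels $K_k$ converge, along a subsequence, to some $K_\infty\in\cF$. The domains $D_k$ satisfy \eqref{dens} with the same constant. If $d_k$ is the distance function of $D_k$, Lemma \ref{grad} gives
$$
v_k\le Cd_k^\sigma,\qquad|h_k|\le\tfrac Ck\min\{d_k,1\}^{-q}.
$$
In particular $d_k(0)\ge c>0$.

If $d_k(0)\to\infty$ along a subsequence, Lemma \ref{limit} with $R_k=d_k(0)/2$ contradicts $v_k(0)=1$.

So $d_k(0)$ is bounded, and we may assume $x_k\to x_0\in\partial\Om$. Near $x_0$ the boundary is a Lipschitz graph. The rescaled graphs have the same Lipschitz constant and stay at bounded distance from the origin. Hence a subsequence converges locally uniformly to the boundary of a Lipschitz epigraph $D$, and $0\in D$. By \eqref{reg} we may also assume $v_k\to v$ in $C^1_{\rm loc}(D)$, while $v_k\to0$ outside $\overline D$. Extend $v$ by zero. By \eqref{stab} and dominated convergence, $L_{K_\infty}v=v^p$ in $D$, and $0\le v\le v(0)=1$. This contradicts Theorem \ref{epi}.
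\end{proof}

From now on $\e_0=\e_1/2$, and $d$ is the distance function of $\Om$.

\begin{theorem}\label{bounds}
Assume that $\limsup_{\mu\to0}\dist(K_\mu,\cF)<\e_1$ and that $h$ satisfies \eqref{h1}. Then there is $C$ such that every positive solution of \eqref{P} satisfies
$$
u+d|\nabla u|\le Cd^\sigma\quad\text{in }\Om .
$$
\end{theorem}

\begin{proof}
Write $\|u\|_\infty=\mu^{-\al}$. For all small $\mu$ we have $\dist(K_\mu,\cF)\le\e_1$ and $C_0\le\e_0\mu^{-\al p}$, so Lemma \ref{level} excludes these values. Hence $\|u\|_\infty\le M$ for a fixed $M$. Lemma \ref{grad} applied to $u/M$ completes the proof.
\end{proof}

\begin{remark}
In \cite[Remarks 1(b)]{BDGQ} the universal interior estimate \cite[Lemma 10]{BDGQ} is expected to hold for all $p<p^*$. This is so for solutions which are nonnegative in $\R^N$. Indeed, the rescaled functions in its proof satisfy the hypotheses of Lemma \ref{limit}, with $\cF$ the set of constants, and their normalization at the origin contradicts its conclusion. For constant $K$, see \cite{CLWX}.
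\end{remark}

\section{Existence of solutions}

Both theorems of the Introduction are proved with the Leray--Schauder degree. Let $E$ be the Banach space of functions $u\in C(\R^N)\cap C^1(\Om)$ which vanish outside $\Om$ and have finite norm $\|u\|=\sup_\Om(|u|+d|\nabla u|)$. Let $Y$ be the space of $g\in C(\Om)$ with $\|g\|_Y=\sup_\Om d^{2s-\sigma}|g|<\infty$. For $\theta\in[0,1]$ and $\tau\ge0$ define
$$
\Phi_{\theta,\tau}(u)=G_\Om\big(u_+^p+\theta h(\cdot,u_+,\nabla u)+\tau\big).
$$

\begin{lemma}\label{compact}
The operator $G_\Om:Y\to E$ is compact. If \eqref{h1} and \eqref{h2} hold, then $(\theta,\tau,u)\mapsto\Phi_{\theta,\tau}(u)$ is continuous and compact, and the nonzero fixed points of $\Phi_{\theta,\tau}$ are positive in $\Om$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{barrier} with $\rho=\infty$ to $G_\Om\min\{|g|,n\}$ and letting $n\to\infty$, we see that $G_\Om|g|$ is bounded. The same lemma then gives $|w|+d|\nabla w|\le C\|g\|_Yd^\sigma$ for $w=G_\Om g$. Together with \eqref{reg}, this shows that $G_\Om$ is compact.

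On bounded sets of $E$ the nonlinearity is bounded by $Cd^{-q}$, and it converges locally uniformly along convergent sequences. Since $q<2s-\sigma$, it is bounded and continuous as a map into $Y$.

Finally, let $u\ne0$ be a fixed point which is not positive in $\Om$. Then it attains a nonpositive global minimum at some $x_0\in\Om$. There $u_+=0$ and $\nabla u=0$, so the right-hand side equals $\tau\ge0$. Consider the test function equal to $u(x_0)$ in a small ball around $x_0$ and to $u$ elsewhere. Since $u$ is not constant, $L$ applied to it is negative at $x_0$. This contradicts the definition of viscosity supersolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cF$ be the set in the corresponding part of Theorem \ref{entire}. A limit of $K_\mu$ as $\mu\to0$ is invariant under dilations, so $\dist(K_\mu,\cF)\to0$ in all three cases. Theorem \ref{bounds} gives the a priori bounds. To prove existence we use only that
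\begin{equation}\label{onescale}
\liminf_{\mu\to0}\dist(K_\mu,\cF)=0,
\end{equation}
which also yields the last assertion of the theorem.

By Lemma \ref{tail} in a fixed ball of $\Om$, the map $\Phi_{0,\tau_0}$ has no fixed point if $\tau_0$ is large. By \eqref{onescale} we can choose $\mu\le\e_1$ with $\dist(K_\mu,\cF)\le\e_1$, so small that $M=\mu^{-\al}$ satisfies $C_0+\tau_0\le\e_0M^p$.

Let $\theta\in[0,1]$ and $\tau\in[0,\tau_0]$. By Lemma \ref{level}, no fixed point of $\Phi_{\theta,\tau}$ has $\|u\|_\infty=M$. By Lemma \ref{grad}, those with $\|u\|_\infty\le M$ satisfy $\|u\|<M'$ for a fixed $M'$. Hence there are no fixed points on the boundary of the bounded open set
$$
\mathcal U=\{u\in E:\ \|u\|_\infty<M,\ \|u\|<M'\}.
$$
It follows that
$$
\deg(\mathrm{Id}-\Phi_{1,0},\mathcal U,0)=\deg(\mathrm{Id}-\Phi_{0,\tau_0},\mathcal U,0)=0 .
$$

On the other hand, \eqref{h1} and \eqref{h2} give $|h|\le\eta(z+|\xi|)+C_\eta(z^p+|\xi|^q)$ for every $\eta>0$. Thus
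$$
\|\Phi_{1,0}(u)\|\le C\eta\|u\|+C_\eta(\|u\|^p+\|u\|^q).
$$
Since $p,q>1$, zero is an isolated fixed point of index $1$. So $\Phi_{1,0}$ has another fixed point in $\mathcal U$. By Lemma \ref{compact} it is a positive solution of \eqref{P}.
\end{proof}

\begin{remark}
Let $\cF$ be the set of constants. The kernels satisfying \eqref{onescale} form a $G_\delta$ subset of $\cK$. It is dense, since it contains all kernels which are constant near the origin. So existence holds in the whole subcritical range for a residual set of kernels.
\end{remark}

For Theorem \ref{counter} we need the following result of Frank, Lenzmann and Silvestre \cite{FLS}. Let $L_1$ be the operator with $K=1$, whose symbol is $m(\xi)=c|\xi|^{2s}$. For $1<p<p^*$, the equation $L_1U+U=U^p$ has a continuous positive radial solution $U\asymp(1+|x|)^{-N-2s}$ such that the kernel of $L_1+1-pU^{p-1}$ in $L^2(\R^N)$ is spanned by $\partial_1U,\dots,\partial_NU$.

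\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1: perturbing $U$.} Let $G^1$ be the fundamental solution of $L_1$, and define $\Gamma$ by $\widehat\Gamma=1/(1+m)$. Then $\Gamma$ is a radial probability density, and the bound on the transition density gives
$$
\Gamma(x)\le C\min\{|x|^{2s-N},|x|^{-N-2s}\}.
$$
Since $p>p_*$, we can fix $b$ with $N/p<b<N-2s$. Let $X$ be the space of even continuous functions with finite norm $\sup(1+|x|)^b|v|$. As $bp>N$, for $v$ in a bounded subset of $X$ we have
\begin{equation}\label{decay}
|\cdot|^{2s-N}*v_+^p\le C(1+|x|)^{2s-N}.
\end{equation}
A locally equicontinuous family of even functions dominated by the right-hand side is precompact in $X$. Therefore the maps
$$
S_\e v=\big((1-\e)\Gamma+\e G^1\big)*v_+^p,\qquad0\le\e<1,
$$
are compact on $X$. They are of class $C^1$, and $S_\e\to S_0$ uniformly on bounded sets as $\e\to0$.

We have $S_0U=U$. If $\varphi\in X$ and $\varphi=S_0'(U)\varphi=\Gamma*(pU^{p-1}\varphi)$, then $|U^{p-1}\varphi|\le C(1+|x|)^{-bp}$, so $\varphi\in H^{2s}(\R^N)$. Thus $\varphi$ is a combination of the odd functions $\partial_iU$, and being even it vanishes. Hence $U$ is an isolated fixed point of index $\pm1$. We can therefore fix a ball $\mathcal B\subset X$, centered at $U$ and of radius less than $U(0)/2$, and then $\e\in(0,1)$, such that $S_\e$ has no fixed point on $\partial\mathcal B$ and
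\begin{equation}\label{deg}
\deg(\mathrm{Id}-S_\e,\mathcal B,0)\ne0 .
\end{equation}

\smallskip
\emph{Step 2: the kernel.} Observe that
$$
\Big(\frac{1-\e}{1+m}+\frac\e m\Big)^{-1}=m+(1-\e)\Big(1-\frac\e{m+\e}\Big).
$$
Here $\e/(m+\e)$ is the Fourier transform of the probability density $\Gamma_\e(y)=\e^{N/2s}\Gamma(\e^{1/2s}y)$. So the right-hand side is the symbol of $L_{K^*}$, where
$$
K^*(y)=1+\frac{1-\e}2|y|^{N+2s}\Gamma_\e(y),\qquad1\le K^*\le1+C/\e=:\Lambda .
$$
Consequently $L_{K^*}S_\e v=v_+^p$ in $\R^N$ for every $v\in X$.

Let $\mu_j=2^{-j^2}$. Define
$$
K(y)=K^*(y/\mu_j)\quad\text{if }\sqrt{\mu_j\mu_{j+1}}<|y|\le\sqrt{\mu_{j-1}\mu_j},\quad j\ge1,
$$
and $K=1$ elsewhere. Then $K$ is radial, $1\le K\le\Lambda$, and $K_{\mu_j}\to K^*$ pointwise away from the origin.

\smallskip
\emph{Step 3: the solutions.} Let $D_j=\Om/\mu_j$, and let $\Psi_jv=G_{D_j}(v_+^p)$, where the Green function is that of $L_{K_{\mu_j}}$. By Lemma \ref{compact} and the symmetry of $D_j$, each $\Psi_j$ is a compact map of $X$ into itself. We claim that $\Psi_j\to S_\e$ uniformly on $\overline{\mathcal B}$.

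Take any $v_j\in\overline{\mathcal B}$. Every compact set lies in $D_j$ for large $j$. By \eqref{decay} and \eqref{reg}, the sequences $\Psi_jv_j$ and $S_\e v_j$ are precompact in $X$. Let $w$ and $\tilde w$ be their limits along a common subsequence. For $\zeta\in C_c^\infty(\R^N)$ and large $j$,
$$
\int(\Psi_jv_j)\,L_{K_{\mu_j}}\zeta=\int(v_j)_+^p\,\zeta=\int(S_\e v_j)\,L_{K^*}\zeta .
$$
By \eqref{stab}, $L_{K^*}(w-\tilde w)=0$ in $\R^N$. Since $w-\tilde w$ tends to zero at infinity, it vanishes by the maximum principle. This proves the claim.

By \eqref{deg}, for large $j$ the map $\Psi_j$ has a fixed point $v_j\in\mathcal B$. It satisfies $v_j(0)\ge U(0)/2$, and it is positive in $D_j$ by Lemma \ref{compact}. The functions $u_j(x)=\mu_j^{-\al}v_j(x/\mu_j)$ solve \eqref{P} with $h=0$, and $u_j(0)\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGQ} B. Barrios, L. Del Pezzo, J. Garc\'{\i}a-Meli\'an, A. Quaas, \emph{A priori bounds and existence of solutions for some nonlocal elliptic problems}, Rev. Mat. Iberoam. 34 (2018). Statements are numbered as in arXiv:1506.04289.

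\bibitem{BDG} I. Birindelli, L. Du, G. Galise, \emph{Liouville results for semilinear integral equations with conical diffusion}, arXiv:2406.12720.

\bibitem{BG} R. M. Blumenthal, R. K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. 62 (2009).

\bibitem{CLL} W. Chen, C. Li, Y. Li, \emph{A direct method of moving planes for the fractional Laplacian}, Adv. Math. 308 (2017).

\bibitem{CLWX} W. Chen, C. Li, L. Wu, Z. Xin, \emph{Refined regularity for nonlocal elliptic equations and applications}, arXiv:2502.04676.

\bibitem{CK} Z.-Q. Chen, T. Kumagai, \emph{Heat kernel estimates for stable-like processes on $d$-sets}, Stochastic Process. Appl. 108 (2003).

\bibitem{EL} M. J. Esteban, P.-L. Lions, \emph{Existence and non-existence results for semilinear elliptic problems in unbounded domains}, Proc. Roy. Soc. Edinburgh Sect. A 93 (1982).

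\bibitem{FW} M. M. Fall, T. Weth, \emph{Monotonicity and nonexistence results for some fractional elliptic problems in the half-space}, Commun. Contemp. Math. 18 (2016).

\bibitem{FQ} P. Felmer, A. Quaas, \emph{Fundamental solutions and Liouville type theorems for nonlinear integral operators}, Adv. Math. 226 (2011).

\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Progress in Mathematics 350, Birkh\"auser, 2024.

\bibitem{FLS} R. L. Frank, E. Lenzmann, L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016).

\bibitem{GN} N. Garay, J. Novoa, \emph{Failure of the subcritical Liouville property for the Lane--Emden equation on $\mathbb Z^d$}, arXiv:2612.03397.

\bibitem{GS} B. Gidas, J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6 (1981).

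\bibitem{HLZ} H. Hu, Z. Long, W. Zou, \emph{Weighted potential and Green systems with Dini coefficients and primitive growth}, arXiv:2610.26656.

\bibitem{IW} N. Ikeda, S. Watanabe, \emph{On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes}, J. Math. Kyoto Univ. 2 (1962).

\bibitem{KL} T. Kim, T. Lee, \emph{Liouville theorems for nonlocal Lane--Emden inequalities with degenerate kernels}, arXiv:2602.13822.

\bibitem{Kr} D. Kriventsov, \emph{$C^{1,\alpha}$ interior regularity for nonlinear nonlocal elliptic equations with rough kernels}, Comm. Partial Differential Equations 38 (2013).

\bibitem{MW} L. Mei, J. Wei, \emph{A proof of the fractional Lane--Emden conjecture}, arXiv:2610.10188.

\bibitem{OA} OpenAI, \emph{The subcritical H\'enon--Lane--Emden conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner, Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007).

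\bibitem{QX} A. Quaas, A. Xia, \emph{Liouville type theorems for nonlinear elliptic equations and systems involving fractional Laplacian in the half space}, Calc. Var. Partial Differential Equations 52 (2015).

\bibitem{RS} X. Ros-Oton, J. Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014).

\bibitem{RS2} X. Ros-Oton, J. Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. 51 (2019).

\bibitem{So} Ph. Souplet, \emph{The proof of the Lane--Emden conjecture in four space dimensions}, Adv. Math. 221 (2009).

\end{thebibliography}

\end{document}
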